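# Stable minimal hypersurfaces and apparent horizons in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhang showed that certain mean convex domains in $S^4$ with positive scalar curvature contain a stable minimal $S^3$ or $\#^k(S^2\times S^1)$. We extend their theorem from $S^3$ to an arbitrary closed oriented 3-manifold $N$, and from $S^4$ to 4-manifolds with vanishing intersection form. For example, every mean convex metric of positive scalar curvature on $N\times[0,1]$ contains a stable minimal $N\,\#\,\#^k(S^2\times S^1)$. We also determine exactly which 3-manifolds are outermost apparent horizons in asymptotically flat 4-manifolds of nonnegative scalar curvature.

## 1. Introduction

All manifolds are smooth, $R$ denotes scalar curvature, and PSC means $R>0$. Put $T_k=\#^k(S^2\times S^1)$ and $T_0=S^3$. By work of Schoen–Yau, Gromov–Lawson and Perelman, a closed connected orientable 3-manifold admits PSC exactly when it is a connected sum of spherical space forms and copies of $S^2\times S^1$.

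For a closed oriented 3-manifold $M$, possibly disconnected, let $\operatorname{Sph}(M)$ be the list of the prime summands $S^3/\Gamma$, $\Gamma\ne1$, of its components. They are counted with multiplicity and up to oriented diffeomorphism.

### Known results

**Theorem** (Li–Zhang [LZ, Theorem 1.2]). *Let $X$ be a compact connected domain in a manifold homeomorphic to $S^4$. Suppose its complement has at least two components, one of them simply connected. Then every PSC metric on $X$ with weakly mean convex boundary has an embedded two-sided stable minimal hypersurface diffeomorphic to some $T_k$.*

To my knowledge this is the strongest result of its kind. It says nothing, for instance, about $\mathbb{RP}^3\times[0,1]$. Related methods have been applied to contractible 4-manifolds in [CMM] and [AY].

An *exterior region* is a complete connected 4-manifold $E$ with $R\ge0$ that has a single, asymptotically flat end, nonempty compact minimal boundary, and no closed minimal hypersurface in its interior. Its boundary is its *horizon* (the outermost apparent horizon).

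Horizons admit PSC [GS, Gal], and horizons in $\mathbb R^4$ are disjoint unions of $T_k$'s [LZ, Theorem 1.5]. Known examples include unions of spheres [CM] and unions of copies of $S^2\times S^1$ [DL]. Lens spaces occur as horizons of stationary black holes [KR]. Dahl and Larsson [DL] asked whether every bounding PSC manifold is a horizon. Li and Zhang asked specifically about $T_k$ for $k>1$ and about the Poincaré sphere.

### New results

**Theorem A.** *Let $X$ be a compact connected oriented 4-manifold and $Y$ a component of $\partial X$. Let $D$ be a compact connected oriented cobordism from $Y$ to a connected 3-manifold $N$, and put $Z=X\cup_YD$. Assume:*

1. *$\pi_1N\to\pi_1D$ is surjective;*
2. *$\pi_1N\to\pi_1Z$ is injective;*
3. *the intersection form on $H_2(Z;\mathbb Q)$ vanishes.*

*Give $X$ a metric with weakly mean convex boundary such that either $R>0$, or $R\ge0$ and $Y$ is not minimal. Then there is a two-sided stable minimal immersion $\iota:M\to X$ of a closed oriented 3-manifold, homologous to $Y$, such that $M$ and $N$ admit PSC and*
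$$\operatorname{Sph}(M)=\operatorname{Sph}(N).$$
*The map $\iota$ is at most two-to-one onto an embedded hypersurface. It is an embedding if every closed connected hypersurface in the interior of $X$ separates $X$.*

No metric is needed on $D$, and $M\neq\emptyset$ whenever $\partial X\ne Y$. Taking $D$ to be a collar, the theorem applies to any $\pi_1$-injective boundary component of a 4-manifold with zero intersection form.

**Corollary B.** *Let $X,D,N$ and the metric be as above, and assume (1). Suppose that $Z$ embeds, by the identity on $N$, in an h-cobordism having $N$ as one end. Then $X$ contains an embedded two-sided stable minimal hypersurface diffeomorphic to $N\#T_k$ for some $k\ge0$. In particular, this holds for $X=N\times[0,1]$.*

The Li–Zhang theorem is the case $N=S^3$, $R>0$: remove a ball from the simply connected complementary component and a ball from another one.

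**Theorem C.** *Let $M$ be a nonempty closed 3-manifold, not necessarily connected.*

*(a) $M$ is the horizon of an exterior region if and only if it is orientable and admits PSC.*

*(b) $M$ is the horizon of an asymptotically flat metric with $R\ge0$ on $\mathbb R^4$ if and only if each of its components is some $T_k$.*

The new content of Theorem C is existence. It answers the Dahl–Larsson question in ambient dimension four, and shows that the Li–Zhang horizon theorem is sharp. Our metrics have $R>0$; we make no claim about scalar-flat examples.

**Sharpness of Theorem A.** Suppose $(Y,\gamma)$ is PSC and $\kappa>0$ is small. Then $dt^2+(1+\kappa t^2)^2\gamma$ is a mean convex PSC metric on $Y\times[-1,1]$ whose only closed minimal hypersurface is $Y\times\{0\}$.

Taking $Y=N\#T_k$, with $D$ the trace of zero surgery on an unlink in $N$, shows that every $k$ is needed in Corollary B. None of (1)–(3) can be dropped:

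- Let $\Lambda^\circ$ be a punctured nontrivial lens space and let $D$ be $\Lambda^\circ\times[0,1]$ minus a ball. Read in its two directions, $D$ gives counterexamples without (1) and without (2).
- The punctured disc bundle of Euler number 2 over $S^2$, with $Y=\mathbb{RP}^3$ and $N=S^3$, gives a counterexample without (3).

## 2. The outermost region

In this section $X$ is a compact connected Riemannian 4-manifold with weakly mean convex boundary, and $Y$ is a strictly mean convex boundary component. Orientability is not assumed.

We follow the covering-space idea of White [Wh] and Li–Zhang [LZ, §2]. We must also cut along nonseparating and one-sided hypersurfaces, so we give a full proof.

A *region* is a compact connected 4-manifold $\Omega$ with $\partial\Omega=Y\sqcup M$, together with an immersion $\iota:\Omega\to X$, such that:

- $\iota$ is the identity on $Y$ and is injective on $\Omega\setminus M$;
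- in the pulled-back metric, $M$ is stable and minimal, with area $|M|\le|Y|$.

By the maximum principle, sheets of $\iota(M)$ that touch coincide. So $\iota(M)$ is embedded and is covered at most twice. The set $U(\Omega)=\iota(\Omega\setminus M)$ is the component of $X\setminus\iota(M)$ containing $Y$, and $\Omega$ is its metric completion.

**Proposition 2.1.** *There is a region $\Omega$ for which $U(\Omega)$ is minimal under inclusion. For such a region, $\pi_1Y\to\pi_1\Omega$ is surjective. If $R\ge0$, then $M$ admits PSC.*

**Lemma 2.2.** *Let $p:\tilde X\to X$ be a connected covering, and $Y_0$ a component of $p^{-1}(Y)$ that maps diffeomorphically to $Y$. Among sets $Q\subset\tilde X$ of finite volume and perimeter, the functional*
$$\mathcal A(Q)=|D\chi_Q|(\operatorname{int}\tilde X)+\int_{\partial\tilde X}|\chi_Q-\chi_{Y_0}|$$
*attains its minimum. Every minimizer is a compact connected smooth domain with boundary $Y_0\sqcup\Sigma$, where $\Sigma$ is stable and minimal and $|\Sigma|\le|Y|$.*

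*Proof.* Since $\partial X\ne\emptyset$, there is a vector field of divergence 1 on $X$. Its lift is bounded, so the divergence theorem gives $\operatorname{vol}Q\le C(\mathcal A(Q)+|Y|)$. A minimizing sequence therefore has bounded volume. Local BV compactness and lower semicontinuity give a minimizer $Q$, with $\mathcal A(Q)\le\mathcal A(\emptyset)=|Y|$.

Apply the regularity theory for perimeter minimizers with a smooth obstacle (see [HI, Theorem 1.3]) and the strong maximum principle. They show that the interface $\Sigma$ measured by $\mathcal A$ is a smooth minimal hypersurface. Each component is either interior or a minimal component of $\partial\tilde X$. In particular, $\Sigma$ misses $p^{-1}(Y)$. It is stable; for boundary components, one-sided minimization suffices because the first eigenfunction has a sign.

The cover has bounded geometry. By the monotonicity formula $\Sigma$ is compact, and then finite volume forces $Q$ to be compact. Discarding a component of $Q$ not containing $Y_0$ would lower $\mathcal A$, so $Q$ is connected. ∎

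*Proof of Proposition 2.1.* **Existence.** Lemma 2.2 for the trivial cover gives a region. The quantity
$$\Phi(U)=\int_X\min\{1,\operatorname{dist}(x,X\setminus U)\}\,dx$$
increases strictly under strict inclusion of open sets. Choose regions with $U_{n+1}\subset U_n$ and with $\Phi(U_{n+1})$ within $1/n$ of the infimum over regions inside $U_n$.

The hypersurfaces $\iota(M_n)$ avoid a fixed collar of $Y$. By the curvature estimates of [SSY], a subsequence converges smoothly, with finite multiplicity, to an embedded minimal hypersurface $\Sigma$. Let $U$ be the component of $X\setminus\Sigma$ containing $Y$. Every compact connected subset of $U$ containing $Y$ lies in $U_n$ for large $n$. Hence $U\subset U_n$ for all $n$.

Each boundary component of the completion of $U$, other than $Y$, is the smooth limit of the sides of $\iota(M_n)$ nearest to it. Distinct boundary components come from distinct components of $M_n$. Stability and the area bound therefore pass to the limit, and $U$ defines a region. Any region with $U'\subset U$ satisfies $\Phi(U)\le\Phi(U')+1/n$ for all $n$, so $U'=U$.

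**Surjectivity.** Let $p:\tilde\Omega\to\Omega$ be the cover corresponding to the image of $\pi_1Y$. Let $Y_0$ be a lift of $Y$, and let $Q$ be a minimizer from Lemma 2.2. Let $Q'$ consist of those points of $Q$ that are the only point of $Q$ in their fibre.

Over an evenly covered ball, regard $\chi_Q$ as a function whose values are finitely supported $0$–$1$ vectors. Then $\chi_{Q'}=T\circ\chi_Q$, where $T$ fixes the vectors with exactly one nonzero entry and sends all others to zero. The map $T$ is 1-Lipschitz for the $\ell^1$ distance, and it fixes the boundary data $\chi_{Y_0}$. Since $\mathcal A$ integrates the $\ell^1$ size of the jumps, $\mathcal A(Q')\le\mathcal A(Q)$.

Thus $Q'$ is a minimizer, and up to a null set it is a smooth domain with boundary $Y_0\sqcup\Sigma'$. The map $p$ is injective on $Q'\setminus\Sigma'$, since a failure of injectivity would persist on an open set. So $Q'$ is a region with $U(Q')\subset U(\Omega)$. By minimality, $p$ maps $Q'\setminus\Sigma'$ bijectively onto $\Omega\setminus M$. A connected covering with a section is trivial, which proves surjectivity.

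**Curvature** (the argument of [Gal]). The Jacobi operator of a two-sided hypersurface $C$ is
$$J=-\Delta+\tfrac12\left(R_C-R-|A|^2-H^2\right).\tag{2.1}$$
If $R\ge0$ and $\lambda_1(J)>0$, then the conformal Laplacian $-8\Delta+R_C$ is positive, so $C$ admits PSC.

Suppose a component $C$ of $M$ does not admit PSC. Then $\lambda_1(J)=0$. The implicit function theorem foliates a collar of $C$ in $\Omega$ by hypersurfaces $C_t$ of constant mean curvature $H(t)$, measured in the direction of increasing $t$. Here $H'(t)=J_tu_t$, where $u_t>0$ is the lapse. If $H'(t)>0$ for some $t$, then $\lambda_1(J_t)>0$, which is impossible. Hence $H(t)\le0$.

Removing a small collar of $C$ thus leaves a weakly mean convex manifold. Lemma 2.2 applied to it gives a smaller region, a contradiction. ∎

## 3. A cobordism theorem

**Theorem 3.1.** *Let $W$ be a compact connected oriented 4-manifold with zero rational intersection form and $\partial W=N\sqcup-M$. Suppose that $N$ is connected, that $\pi_1N\to\pi_1W$ is an isomorphism, and that $M$ admits PSC. Then $N$ admits PSC and $\operatorname{Sph}(M)=\operatorname{Sph}(N)$.*

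*If a component $M_0$ of $M$ has the same image as $N$ in $H_3(\pi_1W;\mathbb Z)$, then $\operatorname{Sph}(M_0)=\operatorname{Sph}(N)$.*

The only gauge-theoretic input is the following fact. *No nonempty connected sum of Poincaré spheres, with any orientations, bounds a smooth contractible 4-manifold.* It follows from the Frøyshov invariant and Taubes's periodic end theorem [Ta]; see [CMM] or the proof of [LZ, Lemma 3.5].

We begin with some observations. Let $V$ be a compact connected oriented 4-manifold whose boundary consists of $c\ge0$ spherical space forms. Poincaré duality gives
$$e(V):=\chi(V)+c=2-2b_1(V)+b_2(V).\tag{3.1}$$
Let $\tilde V$ be the cover defined by a surjection $\phi:\pi_1V\to G$ onto a finite group. Counting its boundary components gives
$$e(\tilde V)=|G|\Big(e(V)-\sum_{C\subset\partial V}\Big(1-\frac1{|\phi(\pi_1C)|}\Big)\Big).\tag{3.2}$$
We also use two further facts.

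**(S)** Suppose $\pi_1V$ has a free factor that is a free group of rank $l$. Surgery on $l$ circles representing a basis kills this factor. It raises $\chi$ by $2l$ and lowers $b_1$ by $l$, so it preserves $b_2$.

**(T)** If $\pi_1V=1$ and $b_2(V)=0$, then every boundary component is $S^3$. To see this, drill out arcs to make the boundary connected. This preserves $\pi_1$ and $e$, so by duality the result is contractible. Its boundary, the connected sum of the original components, is then a homology sphere. Each component is therefore $S^3$ or a Poincaré sphere, and the fact above excludes the latter.

*Proof of Theorem 3.1.* The components of $M$ have virtually free fundamental groups. So $[M]$, and hence $[N]$, maps to zero in $H_3(\pi_1W;\mathbb Q)=H_3(\pi_1N;\mathbb Q)$. It follows that $N$ has no aspherical prime summand, since the collapse onto such a summand has degree one. By elliptization,
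$$N=N_1\#\cdots\#N_s\#T_l,\qquad N_i=S^3/\Gamma_i,\quad\Gamma_i\ne1.$$
In particular, $N$ admits PSC. Let $M_j=S^3/\Lambda_j$, for $j\ge1$, be the members of $\operatorname{Sph}(M)$.

**Step 1: reduction.** Attach 3-handles to $W$ along spheres that split $M$ and $N$ into their spherical summands and copies of $S^3$. Cap the copies of $S^3$ with balls. This preserves $\pi_1$ and is surjective on $H_2$, so the intersection form is still zero. The boundary now consists of rational homology spheres, so the form is also nondegenerate. Hence $b_2=0$.

Applying (S), we obtain $V$ with
$$\partial V=\bigsqcup_iN_i\sqcup\bigsqcup_j-M_j,\qquad\pi:=\pi_1V=\Gamma_1*\cdots*\Gamma_s,\qquad e(V)=2.$$
The inclusion of $N_i$ induces the inclusion of the factor $\Gamma_i$, up to conjugacy.

**Step 2: matching the summands.** Let $V_i$ be the cover defined by the projection $\pi\to\Gamma_i$. Let $d_{ij}$ be the order of the image of $\Lambda_j$ in $\Gamma_i$. The group $\pi_1V_i$ is generated by torsion elements, so $b_1(V_i)=0$ and $e(V_i)\ge2$. By (3.2),
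$$\sum_j\Big(1-\frac1{d_{ij}}\Big)\le1-\frac1{|\Gamma_i|}<1.$$
Every nonzero term is at least $1/2$, so at most one $j$ has $d_{ij}>1$.

The group $H_3(\Gamma_i;\mathbb Z)\cong\mathbb Z/|\Gamma_i|$ is generated by $[N_i]$. This class is the sum of the images of the $[M_j]$, and the image of $[M_j]$ is annihilated by $d_{ij}$. So exactly one index $j=j(i)$ has $d_{ij}>1$, and for it $d_{ij}=|\Gamma_i|$. Equations (3.1) and (3.2) now give
$$b_2(V_i)=0.\tag{3.3}$$

A finite subgroup of a free product is conjugate into one factor. Hence $i\mapsto j(i)$ is injective, $\Lambda_{j(i)}$ maps onto a conjugate of $\Gamma_i$ in $\pi$, and every other $\Lambda_j$ maps trivially to $\pi$.

**Step 3: the groups agree.** Let $\hat V$ be the cover defined by $\pi\to G=\prod_i\Gamma_i$. By Kurosh's theorem $\pi_1\hat V$ is free. Its rank $n$ satisfies
$$1-n=|G|\Big(1-\sum_i\Big(1-\frac1{|\Gamma_i|}\Big)\Big).$$
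Step 2 and (3.2) give $e(\hat V)=2-2n$, so $b_2(\hat V)=0$.

By (S) and (T), every boundary component of $\hat V$ is $S^3$. This says that every $\Lambda_j$ injects into $G$. So $i\mapsto j(i)$ is a bijection, and $\Lambda_{j(i)}\to\Gamma_i$ is an isomorphism.

**Step 4: the oriented manifolds agree.** We adapt the two-fixed-point argument of Atiyah and Bott [AB]. The boundary of $V_i$ consists of two spheres with free linear $\Gamma_i$-actions, together with freely permuted rational homology spheres. Fill the two spheres with balls. Fill the remaining components equivariantly with arbitrary oriented null-bordisms.

We obtain a closed $\Gamma_i$-manifold on which each $\gamma\ne1$ has exactly two fixed points. By (3.3), its real second homology is the orthogonal sum of the contributions of the freely permuted fillings. Thus the $\gamma$-signature is zero.

Let $\alpha,\alpha':\Gamma_i\to SO(4)$ be the representations with oriented quotients $N_i$ and $M_{j(i)}$. Let $(a,b)$ and $(a',b')$ be the rotation angles of $\alpha(\gamma)$ and $\alpha'(\gamma)$ in oriented bases. The $G$-signature formula for isolated fixed points [AB] gives
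$$\cot\tfrac a2\cot\tfrac b2=\cot\tfrac{a'}2\cot\tfrac{b'}2\qquad(\gamma\ne1).\tag{3.4}$$

If $\gamma$ has order two, both matrices are $-I$. Otherwise $x=\cot\frac a2$ and $y=\cot\frac b2$ are finite and nonzero. Applied to $\gamma$ and $\gamma^2$, equation (3.4) shows that
$$xy\qquad\text{and}\qquad\frac{(x^2-1)(y^2-1)}{4xy}$$
are the same for both representations. These numbers determine $\{x^2,y^2\}$, and hence the trace $2\cos a+2\cos b$.

So $\alpha$ and $\alpha'$ have equal characters and are conjugate in $O(4)$. If some $\gamma$ has order greater than two, the conjugation preserves orientation, because reversing orientation changes the sign of $xy$. Otherwise both representations have image $\{\pm I\}$. In either case $M_{j(i)}\cong N_i$ as oriented manifolds.

For the last assertion, $[M_0]$ has nonzero image in each $H_3(\Gamma_i;\mathbb Z)$. By Step 2, each $M_{j(i)}$ is therefore a summand of $M_0$. ∎

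## 4. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* Suppose first that $Y$ is stable and minimal. Then $R>0$, so $Y$ admits PSC by (2.1). Take $M=Y$ and apply Theorem 3.1 to $D$.

Otherwise we can push $Y$ slightly inward to make it strictly mean convex. Moving inward with speed $u>0$ changes $H$ at the rate $-Ju$, and we need this to be positive on $\{H=0\}$. If $Y$ is minimal and unstable, use the first eigenfunction. If $Y$ is not minimal, use $u=e^{Cv}$, where $C$ is large and $v$ has no critical point on $\{H=0\}$. Absorb the removed collar into $D$.

Take $\Omega$ and $M$ from Proposition 2.1, and put $W=\Omega\cup_YD$. By van Kampen's theorem and (1), the map $\pi_1N\to\pi_1W$ is onto. By (2) it is injective. The interior of $W$ embeds in $Z$, so the intersection form of $W$ vanishes. Theorem 3.1 now applies.

Finally, if a component of $\iota(M)$ is covered twice, the connected set $U(\Omega)$ lies locally on both of its sides. That component does not separate $X$. ∎

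*Proof of Corollary B.* Let $Z'\simeq N$ be the h-cobordism. Conditions (2) and (3) hold in $Z'$, and hence in $Z$. Every loop in $Z'$ is homotopic into $N$, so every closed connected interior hypersurface separates. Thus the hypersurface $M$ of Theorem A is embedded.

Each component of $M$ represents $0$ or $\pm[N]$ in $H_3(Z')$, and their sum is $[N]$. So some component $M_0$ represents $[N]$. By Theorem 3.1, $\operatorname{Sph}(M_0)=\operatorname{Sph}(N)$. The map $M_0\to Z'\simeq N$ has degree one, so $b_1(M_0)\ge b_1(N)$. Both manifolds admit PSC, and therefore $M_0\cong N\#T_k$. ∎

## 5. Barriers and cones

Call a smooth function *admissible* if its Hessian has positive trace on every hyperplane. In dimension $m$ this is the usual strict $(m-1)$-convexity.

Call a continuous function a *barrier* if its restriction to any immersed minimal hypersurface without boundary has no local maximum. This is a local property. It is preserved by scaling the metric and by composing with a strictly increasing continuous function. Admissible functions are barriers. So are smooth functions without critical points whose sublevel sets are strictly mean convex.

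In this section $m\in\{3,4\}$. An $m$-dimensional cone $dr^2+r^2\gamma$ is PSC exactly when $R_\gamma>(m-1)(m-2)$.

**Lemma 5.1 (changing the link).** *Let $\gamma_0,\gamma_1$ be metrics on a closed $(m-1)$-dimensional manifold or orbifold. Suppose their cones are PSC and they are joined by a smooth path of PSC metrics. Given $r_0,\beta>0$, there is a PSC metric $dr^2+r^2\gamma(r)$ for which $r^\beta$ is admissible, with $\gamma(r)=\gamma_0$ for small $r$ and $\gamma(r)=\gamma_1$ for $r\ge r_0$. It has the symmetries of the path.*

*Proof.* After inserting rescalings, we may assume that the path $\gamma_s$, $s\in\mathbb R$, has $R_{\gamma_s}>(m-1)(m-2)$ throughout, and is constant for $s\le0$ and for $s\ge1$. Put $\gamma(r)=\gamma_s$ with $s=1+\delta\log(r/r_0)$. The scalar curvature is
$$r^{-2}\big(R_{\gamma(r)}-(m-1)(m-2)+O(\delta)\big).$$
The Hessian of $r^\beta$ has eigenvalues $\beta r^{\beta-2}\big(\beta-1,\,1+O(\delta),\dots,1+O(\delta)\big)$. Take $\delta$ small. ∎

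**Lemma 5.2 (creating a cone point).** *Let $g=u^{4/(m-2)}|dy|^2$ be PSC near $0\in\mathbb R^m$, and let $f$ be admissible. One can change $g$ and $f$ in an arbitrarily small punctured neighbourhood of $0$, keeping $g$ PSC and $f$ admissible, so that near $0$*
$$g=dr^2+c^2r^2g_{S^{m-1}},\qquad f=f(0)+ar^\beta,$$
*with $0<c<1$ and $a,\beta>0$. Rotational symmetries are preserved.*

*Proof.* The Euclidean Hessian of $|y|^{1/2}$ has trace at least $\frac14|y|^{-3/2}$ on every hyperplane. So there is $\alpha\in(0,\frac12)$ with the following property: wherever $|y||\nabla\log\tilde u|\le2\alpha$, the function $|y|^{1/2}$ is admissible for $\tilde u^{4/(m-2)}|dy|^2$, with at least half this margin in Euclidean normalization. Work in a ball where $|y||\nabla\log u|\le\alpha$.

Let $\zeta_\delta(y)=\zeta(|y|/\delta)$ be a cutoff that vanishes for $|y|\le\delta$ and equals 1 for $|y|\ge2\delta$. Let $\chi$ be a radial cutoff with small support that equals 1 near $0$. Replace $f$ by
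$$f(0)+\zeta_\delta\,(f-f(0))+a'\chi|y|^{1/2}.$$
First choose $a'>0$ small enough to keep admissibility where $\chi\ne1$. Then choose $\delta$ small. On $\delta\le|y|\le2\delta$, the Hessian of the middle term is $O(\delta^{-1})$, which is dominated by the margin of order $a'\delta^{-3/2}$. So the new function is admissible.

Next take a similar cutoff $\chi'$ supported in $|y|<\delta$, and put
$$\tilde u=\zeta_{\delta'}u+\epsilon\chi'|y|^{-\alpha}.$$
Choose first $\epsilon$ and then $\delta'$ small. We have $\Delta u<0$ and $\Delta|y|^{-\alpha}=-\alpha(m-2-\alpha)|y|^{-\alpha-2}$. The latter term dominates the cutoff error $O(\delta'^{-2})$. So $\Delta\tilde u<0$, and in the same way $|y||\nabla\log\tilde u|\le2\alpha$.

Near $0$ we have $\tilde u=\epsilon|y|^{-\alpha}$. This gives the required cone, with $c=1-2\alpha/(m-2)$ and $r$ proportional to $|y|^c$. ∎

## 6. A cobordism to the sphere with no minimal hypersurfaces

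**Proposition 6.1.** *Let $M$ be a closed connected orientable 3-manifold admitting PSC. There are a compact cobordism $W$ from $M$ to $S^3$, a PSC metric $g$ on $W$, and a continuous function $f$ that is a barrier on $\operatorname{int}W$, with the following properties.*

- *On collars $M\times[0,\delta)$ and $S^3\times(1-\delta,1]$ we have $f=t^2$. The metric there is $dt^2+w(t)^2\gamma_-$ and $dt^2+w(t)^2\gamma_+$ respectively.*
- *Near $0$, $w=1+\kappa t^2$ with $\kappa>0$. Near $1$, $w$ is affine with $w'>0$.*
- *If $M=T_k$, then $W$ is $M\times[0,1]$ with a 2-handle attached along $\{\mathrm{pt}\}\times S^1$ in each summand.*

*Proof.* In Steps 1–3, $M$ is a spherical space form or $S^2\times S^1$. We build $W$ with a circle action and then shrink the orbits, in the spirit of Bérard-Bergery [BB] and Cheeger [Ch].

**Step 1: the manifold.** Every spherical space form is diffeomorphic to $S^3/\Gamma$ with $\Gamma\subset U(2)$ [Sc, §4]. So $M$ has an effective circle action without fixed points whose quotient orbifold $O$ is the unit 2-sphere modulo a finite rotation group. Let $g_O$ be its metric of curvature 1.

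Mark all cone points of $O$, or one point if there are none. A small disc about a marked point of order $q_0$ has metric
$$d\rho^2+q_0^{-2}\sin^2\!\rho\,d\theta^2,\qquad\theta\in\mathbb R/2\pi\mathbb Z.$$
The solid torus over this disc is $[0,\rho_0)\times T^2$, with angles $(\theta,\varphi)$. The action is generated by $\partial_\varphi$. At $\rho=0$, the circles in a primitive direction $v_0=(q_0,m_0)$ are collapsed.

Choose vectors $v_i=(q_i,m_i)\in\mathbb Z^2$, for $1\le i\le n$, with
$$1\le q_i\le q_0,\qquad q_n=1,\qquad\det(v_{i-1},v_i)=\pm1.$$
The Euclidean algorithm lowers $q_i$ to 1. Further steps $(1,m)\to(1,m\pm1)$ allow us to prescribe $m_n$.

Choose $0=t_0<\dots<t_{n+1}=1$. In $M\times[0,1]$, replace the part over the disc by $[0,\rho_0)\times[0,1]\times T^2$, with the direction $v_i$ collapsed over the *rod* $\{0\}\times[t_i,t_{i+1}]$. Near a *corner* $(0,t_i)$, $1\le i\le n$, the result is $\mathbb C^2$, with $v_{i-1}$ and $v_i$ rotating the two factors. Passing a corner attaches a 2-handle along the core of the solid torus.

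Doing this at every marked point defines $W$. The circle acts on $W$ with quotient space $B=O\times[0,1]$. The isotropy is $\mathbb Z/q_i$ over the $i$-th rod, and there are isolated fixed points over the corners.

The top boundary is a principal circle bundle over $S^2$. By choosing one of the $m_n$ we make its Euler number $\pm1$, so it is $S^3$. For $S^2\times S^1$ use $v_0=(1,0)$ and $v_1=(1,1)$. For $S^3$ use no corners.

**Step 2: the metric on the quotient.** Fix a function $w_0(t)$ that equals $t^2$ near $0$, is affine near $1$, and has $w_0'>0$ on $(0,1]$. Fix a smooth function $\tau:B\to[0,1]$ with $\partial_t\tau\ge0$. We require $\tau$ to be independent of $\theta$, constant near each corner, and equal to $t$ outside small neighbourhoods of the corners. Put
$$w=1+\kappa w_0,\qquad\ell=w\circ\tau,\qquad g_B=dt^2+w^2g_O,\qquad f=t^2.$$
For small $\kappa>0$ we have $6w'^2+6ww''<1$, and
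$$R_B-2\Delta\ell/\ell>0,\qquad f\text{ is admissible for }t>0,\qquad\langle\nabla\ell,\nabla f\rangle\ge0.\tag{P}$$
Indeed, the first expression tends to 2 as $\kappa\to0$, and $\operatorname{Hess}f=2dt^2+2tww'g_O$.

Fix such a $\kappa$. We make three modifications, each preserving (P) away from the corner points.

*(a) Cone points.* The metric $g_B$ is locally conformally flat. Apply Lemma 5.2 at each corner, rotation-equivariantly in the local $q_0$-fold cover, and inside the set where $\ell$ is constant.

*(b) Cone angles along the rods.* The cone angle is currently $2\pi/q_0$ along every rod. We open it to $2\pi/q_i$ along each rod with $q_i<q_0$.

Over the marked disc write $g_B=g_2+h^2d\theta^2$, where $g_2$ is a metric on the $(\rho,t)$ half-strip minus the corners. Under reflection across the rods, $g_2$ extends smoothly and $h$ extends as an odd function. Near a corner,
$$g_2=dr^2+c^2r^2d\vartheta^2,\qquad h=q_0^{-1}cr\sin\vartheta.$$
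Choose a smooth odd defining function $\sigma$ for the rods, positive off the rods. Take it equal to $\sin\vartheta$ near the corners and to $\rho$ outside slightly larger neighbourhoods. For small $\sigma_0$, the set $\{\sigma<3\sigma_0\}$ is a disjoint union of neighbourhoods of the rods.

Let $\chi_1$ be nondecreasing, zero near $0$, and equal to 1 on $[1,\infty)$. Let $\chi_2$ be a cutoff equal to 1 on $[0,\sigma_0]$ and to 0 on $[2\sigma_0,\infty)$. Put
$$b(\sigma)=\delta\,\chi_1(\sigma/\sigma_1)\chi_2(\sigma),\qquad\eta(\sigma)=\int_\sigma^\infty b(x)\,\frac{dx}x.$$
For every small $\delta>0$ there is $\sigma_1\in(0,\sigma_0)$ with $\eta(0)=\log(q_0/q_i)$. With $C$ independent of $\delta$ and $\sigma_1$,
$$|\sigma\eta'|\le\delta,\qquad\eta''+\frac{2\eta'}\sigma+\eta'^2=\frac{b^2-b-\sigma b'}{\sigma^2}\le C\delta.$$
The second bound holds because the numerator is nonpositive for $\sigma\le\sigma_0$.

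Replace $h$ by $he^{\eta(\sigma)}$ near the $i$-th rod. This gives a smooth orbifold metric with cone angle $2\pi/q_i$. We have $R_B=R_{g_2}-2\Delta_{g_2}h/h$, and the change in $\Delta_{g_2}h/h$ is
$$|\nabla\sigma|^2\Big(\eta''+\frac{2\eta'}\sigma+\eta'^2\Big)+\eta'\Big(\Delta_{g_2}\sigma+2\big\langle\nabla\sigma,\nabla\log\tfrac h\sigma\big\rangle\Big).$$
The last bracket is odd, hence $O(\sigma)$. So $R_B$ drops by at most $C\delta$ outside the conical neighbourhoods. Inside them it drops by at most $C\delta r^{-2}$, by homogeneity, and there it was $2(c^{-2}-1)r^{-2}$.

For a smooth $\theta$-independent function $u$, the Hessian in an orthonormal frame changes only in its $\theta\theta$ entry. The change is $\eta'\langle\nabla\sigma,\nabla u\rangle=O(\delta)$, again by oddness. For $u=f$ and $u=\ell$ it vanishes near the corners. The quantity $\langle\nabla\ell,\nabla f\rangle$ is unchanged. The modified rods stay away from $t=0$, so (P) persists for small $\delta$.

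Near $t=1$, the metric still has the form $dt^2+w^2g'$ with $g'$ independent of $t$.

*(c) The correct links.* Near the $i$-th corner, $g_B$ is now a PSC cone. Its link is a rotationally symmetric sphere with cone angles $2\pi/q_{i-1}$ and $2\pi/q_i$.

The quotient of flat $\mathbb C^2$ by the circle action at this corner is a cone over another such sphere, with the same cone angles. That sphere has curvature greater than 1 by O'Neill's formula, because the horizontal distribution on $S^3$ is contact when both weights are nonzero.

These two links are joined by a path of rotationally symmetric metrics of positive curvature. Indeed, after scaling, each has the form
$$dz^2/\Theta(z)+\Theta(z)\,d\theta^2,\qquad z\in[0,1],$$
with $\Theta(0)=\Theta(1)=0$, $\Theta'(0)=2/q_{i-1}$ and $\Theta'(1)=-2/q_i$. The curvature is $-\Theta''/2$, so we can interpolate $\Theta$ linearly.

Apply Lemma 5.1. A neighbourhood of each corner is now isometric to a neighbourhood of the vertex of $\mathbb C^2/S^1$, and $f=\mathrm{const}+ar^\beta$ there. Use this isometry, together with $(\theta,\varphi)$, as the chart of $W$ at the fixed point. This at most reglues a 4-ball, which does not change the diffeomorphism type [Ce].

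**Step 3: shrinking the orbits.** In these charts write the flat metric as $g_B+L^2\omega_0^2$, where $L=|\partial_\varphi|$. By a partition of unity, choose a connection form $\omega$ on $W$ minus the fixed points such that:

- $\omega=\omega_0$ near the fixed points;
- $\omega$ is pulled back from $M$ near $t=0$ and outside the marked discs;
- $\omega$ is pulled back from the top boundary near $t=1$.

Let $\xi(r)\ge0$ be a cutoff that equals 1 near the corners and is supported in the charts where $\omega=\omega_0$. Define
$$g=g_B+\psi^2\omega^2,\qquad\psi^{-2}=(\epsilon\ell)^{-2}+\xi L^{-2}.$$
The scalar curvature of such a metric is
$$R_g=R_B-2\Delta\psi/\psi-\tfrac14\psi^2|d\omega|^2,\tag{6.1}$$
where $|d\omega|$ is the tensor norm. We check that, for small $\epsilon$, the metric $g$ is smooth and PSC and $f$ is a barrier.

*Where $\xi=1$.* Here $\epsilon_1=\epsilon\ell$ is constant, and
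$$g=g_{\rm flat}-\frac{(\partial_\varphi^\flat)^2}{\epsilon_1^2+L^2}.$$
This is smooth across the fixed point. Put $s=\epsilon_1^2/(\epsilon_1^2+L^2)$. Then
$$\psi^2=sL^2,\qquad\frac{\Delta\psi}\psi=s\frac{\Delta L}L-3\epsilon_1^{-2}s^2|\nabla L|^2.$$
Comparing (6.1) with the same formula for the flat metric gives
$$R_g=(1-s)R_B+6\epsilon_1^{-2}s^2|\nabla L|^2.$$
Since $R_B\ge c'r^{-2}$ for some $c'>0$ and $|\nabla L|\ge L/r\ge1$, this has a positive lower bound.

The spheres $r=\mathrm{const}$ have mean curvature $2/r+\partial_r\log\psi>0$, and $f$ has a strict local minimum at the fixed point. So $f$ is a barrier here.

*On the remaining compact set.* Here $\psi/\epsilon\to\ell$ smoothly as $\epsilon\to0$. So $R_g\to R_B-2\Delta\ell/\ell>0$ uniformly.

In an adapted orthonormal frame, the mixed entries of $\operatorname{Hess}_gf$ are $\pm\frac12\psi\,d\omega(\nabla f,\cdot)$. Hence
$$\operatorname{Hess}_gf\longrightarrow\operatorname{Hess}_{g_B}f\oplus\langle\nabla\log\ell,\nabla f\rangle.$$
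By (P), any two eigenvalues of the first block have positive sum, and the last entry is nonnegative. So the limit has positive trace on every hyperplane where $t>0$. For small $\epsilon$, $f$ is therefore admissible outside a fixed small collar of $t=0$.

On that collar, $g=dt^2+w^2\gamma_-$ with $\gamma_-=g_O+\epsilon^2\omega^2$. The function $t^2$ is a barrier there for $t>0$, because $w'>0$. The metric also has the required form near $t=1$.

**Step 4: connected sums.** For general $M$, carry out Steps 1–3 for each prime summand, using the same $w$. Outside the marked discs the metric is $dt^2+w^2\gamma_-$ for all $t\in[0,1]$. Since $R_{\gamma_-}\to2$ as $\epsilon\to0$, we may assume $R_{\gamma_-}>1$.

The Gromov–Lawson connected sum [GL] can be performed inside arbitrarily small balls, with arbitrarily small loss in the lower bound for $R$ (see [Sw]). Perform it on the metrics $\gamma_-$, away from the marked discs, obtaining $\gamma$ with $R_\gamma>1$.

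On the product of each neck with $[0,1]$, use $dt^2+w^2\gamma$. Its scalar curvature is
$$w^{-2}\left(R_\gamma-6w'^2-6ww''\right)>0,$$
and $t^2$ is still a barrier. The bottom boundary is now $M$, and the top boundary is a connected sum of 3-spheres. ∎

## 7. Proof of Theorem C

**Necessity.** Truncate an exterior region $E$ at a large coordinate sphere $Y$. The truncated manifold is the only possible region in the sense of §2. By Proposition 2.1, $E$ is simply connected and $\partial E$ admits PSC. In particular, $\partial E$ is orientable. If $E\subset\mathbb R^4$, Theorem 3.1 with $N=S^3$ gives $\operatorname{Sph}(\partial E)=\emptyset$.

**Existence in (a).** On $\mathbb R^4$ take the metric $u^2|dx|^2$ with $u=1+\lambda(1+|x|^2)^{-1}$ and $\lambda>0$. It is asymptotically flat, and it is PSC because $\Delta u=-8\lambda(1+|x|^2)^{-3}$. For small $\lambda$ the function $F=|x|^2$ is admissible, since $|x||\nabla\log u|=O(\lambda)$ uniformly.

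For each component of $M$, take $W$ from Proposition 6.1. Its top collar is part of the PSC cone $dr^2+r^2\gamma_0$, where $r=w/w'$ and $\gamma_0=w'(1)^2\gamma_+$.

Choose one point of $\mathbb R^4$ for each component, and apply Lemma 5.2 there. By Marques's theorem [Ma], the space of PSC metrics on $S^3$ is path connected. So Lemma 5.1 changes the link at the new cone point to $\gamma_0$, keeping the metric PSC and $F$ admissible.

Scale $W$ down until its top collar fits into this cone, and replace the tip of the cone by $W$. On the overlap, $f$ and $F$ are both strictly increasing functions of $r$. After composing $f$ with a strictly increasing continuous function, they agree there.

We obtain a complete asymptotically flat PSC manifold $E$ with totally geodesic boundary $M$. It carries a continuous function $F$ that is a barrier on $\operatorname{int}E$ and is a strictly increasing function of $t$ near each boundary component.

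Let $\Sigma$ be a closed minimal hypersurface in $E$, or in any extension of $E$ across $\partial E$. Suppose $\Sigma$ meets $\operatorname{int}E$. Then $F$ attains a maximum on the closure of $\Sigma\cap\operatorname{int}E$. The maximum is not in $\operatorname{int}E$, because $F$ is a barrier. It is not on $\partial E$, because nearby interior points have larger values of $F$. This contradiction shows that $E$ is an exterior region with horizon $M$.

**Existence in (b).** Fill each boundary component $T_k$ with the handlebody $H_k=\natural^k(B^3\times S^1)$. The 2-handles of $W$ cancel the 1-handles of $H_k$, so $H_k\cup W\cong B^4$. By [Ce], the filled manifold is diffeomorphic to $\mathbb R^4$.

It remains to extend the metric over $H_k$. Continue $w$ to $t<0$ so that it is eventually constant, keeping $6w'^2+6ww''<1$. This gives a PSC collar ending in a product. The manifold $H_k$ also has a PSC metric that is a product near its boundary [Gaj].

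By [Ma], any two PSC metrics on $T_k$ are isotopic through PSC metrics after applying a diffeomorphism. Every diffeomorphism of $T_k$ extends over $H_k$ [LP]. So a long PSC cylinder tracing the isotopy [GL] joins the two product metrics without changing the smooth manifold. The result is an asymptotically flat PSC metric on $\mathbb R^4$ with horizon $M$. ∎

## References

- [AB] M. Atiyah, R. Bott, *A Lefschetz fixed point formula for elliptic complexes II*, Ann. of Math. 88 (1968).
- [AY] J. An, S. Yoon, *Contractible 4-manifolds with nonnegative Ricci curvature and Euclidean volume growth*, arXiv:2611.32112.
- [BB] L. Bérard-Bergery, *Scalar curvature and isometry group*, in Spectra of Riemannian Manifolds, Kaigai, 1983.
- [Ce] J. Cerf, *Sur les difféomorphismes de la sphère de dimension trois ($\Gamma_4=0$)*, Lecture Notes in Math. 53, 1968.
- [Ch] J. Cheeger, *Some examples of manifolds of nonnegative curvature*, J. Differential Geom. 8 (1973).
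- [CM] P. Chruściel, R. Mazzeo, *On "many-black-hole" vacuum spacetimes*, Class. Quantum Grav. 20 (2003).
- [CMM] O. Chodosh, D. Máximo, A. Mukherjee, *Complete Riemannian 4-manifolds with uniformly positive scalar curvature*, arXiv:2407.05574.
- [DL] M. Dahl, E. Larsson, *Outermost apparent horizons diffeomorphic to unit normal bundles*, arXiv:1606.08418.
- [Gaj] P. Gajer, *Riemannian metrics of positive scalar curvature on compact manifolds with boundary*, Ann. Global Anal. Geom. 5 (1987).
- [Gal] G. Galloway, *Rigidity of outermost MOTS: the initial data version*, arXiv:1712.02247.
- [GL] M. Gromov, H. B. Lawson, *The classification of simply connected manifolds of positive scalar curvature*, Ann. of Math. 111 (1980).
- [GS] G. Galloway, R. Schoen, *A generalization of Hawking's black hole topology theorem to higher dimensions*, Comm. Math. Phys. 266 (2006).
- [HI] G. Huisken, T. Ilmanen, *The inverse mean curvature flow and the Riemannian Penrose inequality*, J. Differential Geom. 59 (2001).
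- [KR] M. Khuri, J. Rainone, *Black lenses in Kaluza–Klein matter*, Phys. Rev. Lett. 131 (2023).
- [LP] F. Laudenbach, V. Poénaru, *A note on 4-dimensional handlebodies*, Bull. Soc. Math. France 100 (1972).
- [LZ] C. Li, B. Zhang, *On the topology of stable minimal hypersurfaces in a homeomorphic $S^4$*, arXiv:2503.19313.
- [Ma] F. C. Marques, *Deforming three-manifolds with positive scalar curvature*, Ann. of Math. 176 (2012).
- [Sc] P. Scott, *The geometries of 3-manifolds*, Bull. London Math. Soc. 15 (1983).
- [SSY] R. Schoen, L. Simon, S.-T. Yau, *Curvature estimates for minimal hypersurfaces*, Acta Math. 134 (1975).
- [Sw] P. Sweeney Jr., *Examples for scalar sphere stability*, arXiv:2301.01292.
- [Ta] C. Taubes, *Gauge theory on asymptotically periodic 4-manifolds*, J. Differential Geom. 25 (1987).
- [Wh] B. White, *On the topological type of minimal submanifolds*, Topology 31 (1992).
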